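\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\Sy{\mathcal S}
\def\E{\mathcal E}
\def\I{\mathcal I}
\def\Re{\operatorname{Re}}

\begin{document}

\title[Chern-Simons-Higgs moduli space]{The moduli space of solutions of the Chern-Simons-Higgs equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Simons-Higgs equation, Moduli space, Non-topological solution, Vanishing theorem}

\begin{abstract}
We determine the global structure of the set of all solutions of the self-dual Chern-Simons-Higgs equation on a flat torus, or on a sphere of nonnegative curvature. When the coupling and the $N$ vortex points are allowed to vary, the solutions form a smooth manifold diffeomorphic to $\mathrm{Sym}^NM\times(0,1)$, and the second coordinate is the mean Higgs density. For each large coupling the solutions form exactly two copies of $\mathrm{Sym}^NM$, one topological and one non-topological. Thus all the different bubbling solutions fit together into a single closed manifold. The difficulty is that the linearized operator has no sign and may be degenerate. We overcome it by an integral identity which shows that the deformation problem is always unobstructed. An example shows that the curvature assumption cannot be removed.
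\end{abstract}
\maketitle

\section{Introduction}

The abelian Chern-Simons-Higgs model is a gauge theory in $2+1$ dimensions whose vortices carry both magnetic flux and electric charge. Hong-Kim-Pac \cite{HKP} and Jackiw-Weinberg \cite{JW} found a potential of degree six for which the static energy is minimized by the solutions of a first order system.

Let $M$ be a compact connected Riemann surface with a smooth conformal metric $g$ of volume $1$ and Gauss curvature $K$. For a unitary connection $A$ and a section $\phi\not\equiv0$ of a Hermitian line bundle of degree $N\ge1$, the system reads
\begin{equation}\label{selfdual}
\bar\partial_A\phi=0,\qquad *F_A=\frac\lambda2|\phi|^2(1-|\phi|^2),
\end{equation}
where $\lambda>0$ is the coupling. The zeros of $\phi$, called vortex points, form a divisor $D=\sum n_jp_j$. It is a point of the symmetric product
$$\Sy:=\mathrm{Sym}^NM,$$
which is a compact connected complex manifold of dimension $N$. Put $v=\log|\phi|^2$ and $\delta_D=\sum n_j\delta_{p_j}$. Gauge equivalence classes of solutions of \eqref{selfdual} correspond bijectively to solutions $(D,v)$ of
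\begin{equation}\label{csh}
\Delta v=\lambda e^v(e^v-1)+4\pi\delta_D\quad\text{in }M.
\end{equation}
Here $v-n_j\log|z|^2$ is smooth in a conformal coordinate $z$ centered at $p_j$. The maximum principle gives $v<0$.

The most studied case is the doubly periodic one, for which the following is known.

\begin{thm}[\cite{CY,T1,CK,LanLi,Choe,T2}]\label{known}
Let $M$ be a flat torus and fix $D$.
\begin{itemize}
\item[(1)] There is $\lambda_c(D)>0$ such that \eqref{csh} has no solution for $\lambda<\lambda_c(D)$ and at least two for $\lambda>\lambda_c(D)$.
\item[(2)] If $\lambda_n\to\infty$, then along a subsequence either $e^{v_n}\to1$ a.e. (topological solutions) or $e^{v_n}\to0$ a.e. (non-topological solutions).
\item[(3)] The topological solution is unique when $\lambda$ exceeds a constant depending on $D$.
\end{itemize}
\end{thm}

The non-topological solutions are much more complicated. After normalization they may converge to a solution of a mean field equation, or blow up at regular points or at vortex points. See \cite{DJLW,NT,CK,LanLi} for the asymptotic analysis and \cite{LY1,LY2,DEFM} for constructions. Li-Liu \cite{LL} proved the energy identity at a vortex point and asked whether blow-up there is always simple. Recently Lee-Zhang \cite{LZ} showed that it is not, and classified the clusters of bubbles which can occur. These results describe one sequence of solutions at a time, for a fixed $D$. They leave two global questions.
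\begin{itemize}
\item[(1)] What is the space of all solutions? Is it smooth, and is it connected?
\item[(2)] For large $\lambda$, how do the different kinds of non-topological solutions fit together as the vortex points move?
\end{itemize}

For the abelian Higgs equation $\Delta v=\lambda(e^v-1)+4\pi\delta_D$ the first question is answered by the theorem of Bradlow \cite{B} and Garc\'ia-Prada \cite{GP}. There is exactly one solution for each $D$ and each $\lambda>4\pi N$, and $\int_Me^v=1-4\pi N/\lambda$. So the solutions are parametrized by $(D,\int_Me^v)\in\Sy\times(0,1)$. For Chern-Simons vortices, Jackiw-Lee-Weinberg \cite{JLW} counted zero modes in the plane, and Gudnason-Eto \cite{GE} proved a vanishing theorem for a planar model with a Yang-Mills term. On compact surfaces, Flood-Speight \cite{FS} showed that the abelian Higgs vortices survive a small Chern-Simons deformation of the Maxwell theory. In that model they also observed numerically that symmetric solutions on the sphere lie on a single curve. To our knowledge, neither the smoothness nor the topology of the solution space of \eqref{csh} has been determined for general $N$.

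Denote by $\M$ the set of all triples $(\lambda,D,v)$ solving \eqref{csh}, and by $\M_\lambda$ the subset with given $\lambda$. Define the divisor map and the mean Higgs density by
$$\pi(\lambda,D,v)=D,\qquad m(\lambda,D,v)=\int_Me^v\in(0,1).$$
The isometry group $\Gamma$ of $M$ acts on $\Sy$ and on $\M$. Our main result is

\begin{thm}\label{main}
Assume $K\geq0$, so that $M$ is a flat torus or a sphere of nonnegative curvature. Let $N\geq1$. Then $\M$ is a smooth manifold of dimension $2N+1$, and there is a diffeomorphism
$$\Phi:\Sy\times(0,1)\to\M$$
with the following properties.
\begin{itemize}
\item[(1)] $m(\Phi(D,t))=t$. Hence the solutions with any given mean Higgs density form a closed manifold diffeomorphic to $\mathrm{Sym}^NM$.
\item[(2)] $\Phi$ is $\Gamma$-equivariant, and $\pi\circ\Phi(\cdot,t)$ is equivariantly homotopic to the identity of $\Sy$.
\item[(3)] There are constants $\lambda_0,C$, depending only on $M$ and $N$, such that for $\lambda\geq\lambda_0$ every curve $t\mapsto\Phi(D,t)$ meets $\M_\lambda$ exactly twice, and transversally. Hence $\M_\lambda$ is a closed manifold with exactly two components,
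$$\M_\lambda=\M_\lambda^{top}\sqcup\M_\lambda^{nt},\qquad \M_\lambda^{top}\cong\mathrm{Sym}^NM\cong\M_\lambda^{nt}.$$
We have $1-m\leq C/\lambda$ on $\M_\lambda^{top}$ and $m\leq C/\lambda$ on $\M_\lambda^{nt}$.
\end{itemize}
\end{thm}

In particular, any two non-topological solutions with the same large $\lambda$ are joined by a smooth path of such solutions, whatever their blow-up patterns are. If $\lambda$ may vary, every solution can be deformed into a topological one. Note that the divisor of $\Phi(D,t)$ need not be $D$. One cannot expect $\pi$ itself to be a diffeomorphism on $\M^{nt}_\lambda$, since one divisor may carry several bubbling solutions \cite{LY1,LY2}.

To prove Theorem \ref{main}, we first need a vanishing theorem. The operator $\Delta+\lambda e^v(1-2e^v)$ has no sign, so the usual argument for vortex equations fails. However, an obstruction to deforming a solution must also annihilate the motions of the vortex points, and this forces it to be flat at those points. For such a function we derive an integral identity from the linearized stress-energy tensor, see Proposition \ref{key}. Its left side is nonnegative because $e^v(1-e^v)$ is log-concave in $v$. Its right side is controlled by the argument of the almost-Schur lemma of De Lellis-Topping \cite{DT}. It follows that $m$ has no critical point on $\M$.

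Secondly, we must identify one level set of $m$. The identity holds for a whole family of log-concave nonlinearities, so we can deform \eqref{csh} to an almost linear equation without changing the level sets. Finally, the identity and a rescaling argument show that $\lambda$ has no large critical value. No classification of bubbles is needed.

Theorem \ref{main} has the following consequences for prescribed vortex points. A solution is called nondegenerate if $\Delta+\lambda e^v(1-2e^v)$ has trivial kernel.

\begin{thm}\label{fixed}
Assume $K\geq0$.
\begin{itemize}
\item[(1)] For each $\lambda\geq\lambda_0$ there is an open set of full measure in $\Sy$ such that, for $D$ in this set, all solutions of \eqref{csh} are nondegenerate. For such $D$ the number of topological solutions and the number of non-topological solutions are both finite and odd.
\item[(2)] Let $G\subset\Gamma$ be a subgroup and let $D$ be an isolated fixed point of $G$ in $\Sy$. Then for each $t\in(0,1)$ there is exactly one $G$-invariant solution $(\lambda,D,v)$ with $\int_Me^v=t$, and these solutions form one smooth curve. For each $\lambda\geq\lambda_0$, equation \eqref{csh} has exactly two $G$-invariant solutions.
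\end{itemize}
\end{thm}

For example, (2) applies to every divisor supported at the poles of a sphere of revolution with $K\geq 0$. It also applies to $D=Np$, $N\leq5$, on the hexagonal torus, with $G$ generated by the rotation of order six about $p$.

The assumption on the curvature cannot be removed.

\begin{thm}\label{example}
Let $N=1$. There is a metric of revolution on $S^2$ such that, for all large $\lambda$, equation \eqref{csh} with the vortex at a given pole has at least three rotationally symmetric solutions with $e^v\leq C/\lambda$. For this metric $\M_\lambda\cap\{m<\frac12\}$ is not homeomorphic to $\mathrm{Sym}^1S^2=S^2$.
\end{thm}

Our method does not decide the following.

\medskip
\noindent\textbf{Question:} For which hyperbolic surfaces do the non-topological solutions with large $\lambda$ form a copy of $\mathrm{Sym}^NM$?
\medskip

Section \ref{lemmas} contains the basic lemmas, including the integral identity. The theorems are proved in Section \ref{proofs}. Theorem \ref{known} is not used in the proofs.

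\section{Some basic lemmas}\label{lemmas}

In this section we place \eqref{csh} in a family of equations and split the main work into Theorems \ref{family} and \ref{ends}. We then establish the lemmas needed to prove them.

Throughout, $s=e^v$ and a prime denotes differentiation in $v$. For $\theta>-1$ and $v\leq0$ put
$$f(v)=c_\theta\frac{s(1-s)}{1+\theta s},\qquad F(v)=\int_{-\infty}^vf,\qquad Q=F-\frac12f,$$
where $c_\theta>0$ is chosen so that $F(0)=1$. We consider
\begin{equation}\label{eq}
-\Delta v=\mu f(v)-4\pi\delta_D,\quad v<0,\qquad\text{and set}\quad m=\int_MQ(v).
\end{equation}
For $\theta=0$ we have $f=2s(1-s)$ and $Q=s$. So we recover \eqref{csh} with $\lambda=2\mu$, and $m$ has its previous meaning. Integrating \eqref{eq} gives
\begin{equation}\label{flux}
\mu\int_Mf(v)=4\pi N.
\end{equation}

We need a background function which is smooth in $D$ even when vortex points collide. Choose a smooth Hermitian metric on the line bundle of the universal divisor in $\Sy\times M$, and let $H_D(x)$ be the squared norm of its canonical section. Near $\sum n_jp_j$, coordinates on $\Sy$ are given by the coefficients of monic polynomials $q_j(z)$ of degree $n_j$, where $z$ is a conformal coordinate at $p_j$. Near $p_j$, the function $H_D$ is $|q_j(z)|^2$ times a smooth positive function of $(D,z)$. Away from the points $p_j$ it is positive. Therefore
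$$\Delta\log H_D=4\pi\delta_D-\omega_D,$$
with $\omega_D(x)$ smooth in $(D,x)$. Writing $v=\log H_D+u$, equation \eqref{eq} becomes
$$\E(\theta,\mu,D,u):=\Delta u+\mu f(v)-\omega_D=0.$$
The map $\E$ is smooth from the open subset $\{H_De^u<1\}$ of $(-1,\infty)\times(0,\infty)\times\Sy\times W^{2,2}(M)$ to $L^2(M)$. Its derivative in $u$ is Fredholm of index $0$, and its zeros have $u$ smooth. Let $\widehat\M=\E^{-1}(0)$ and identify $\M$ with $\widehat\M\cap\{\theta=0\}$. The topology and smooth structure in Theorem \ref{main} are the ones induced in this way.

\begin{thm}\label{family}
Assume $K\geq0$. At each point of $\widehat\M$, the map $(d\E,dm)$ is onto $L^2(M)\times\R$, already for fixed $\theta$. The map
$$(\theta,m):\widehat\M\to(-1,\infty)\times(0,1)$$
is a proper surjective submersion with fibres of dimension $2N$. For large $\theta$, the fibre over $(\theta,\frac12)$ is mapped diffeomorphically onto $\Sy$ by $\pi$.
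\end{thm}

\begin{thm}\label{ends}
Assume $K\geq0$. There is $\mu_0$ such that at each point of $\M$ with $\mu\geq\mu_0$ we have $m\neq\frac12$, and the covector $a\,dm+b\,d\log\mu$ on $\M$ is nonzero whenever
$$(a,b)\neq(0,0),\qquad b\geq0,\qquad a(m-\tfrac12)\geq0.$$
\end{thm}

We begin with the properties of $f$. The first part of the next lemma is the classical fact that a log-concave density has log-concave distribution and tail functions.

\begin{lem}\label{concave}
Put $\ell=f'/f$, $\alpha=f-F\ell$ and $\beta=f+(1-F)\ell$. Then $\alpha,\beta>0$ for $v<0$, and $Q$ increases strictly from $0$ to $1$. The functions $f/s$ and $F/s$ are smooth and positive in $s\in[0,1)$, and $\alpha=O(s^2)$ as $s\to0$. For $\theta=0$,
\begin{equation}\label{explicit}
\ell=\frac{1-2s}{1-s},\qquad\alpha=\frac{s^2}{1-s},\qquad\beta=1-s.
\end{equation}
\end{lem}

\begin{proof}
We have $\ell=\frac1{1+\theta s}-\frac s{1-s}$. Since $\theta>-1$, this is strictly decreasing in $s$, and $\ell<1$. Hence
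$$f(v)=\int_{-\infty}^v\ell f>\ell(v)F(v),\qquad -f(v)=\int_v^0\ell f<\ell(v)(1-F(v)),$$
and $Q'=f(1-\frac\ell2)>0$. The rest follows from $F=c_\theta\int_0^s\frac{1-t}{1+\theta t}dt$.
\end{proof}

By \eqref{flux}, the measure $\Delta v$ has total variation $8\pi N$. With $v_M=\int_Mv$, Green's formula therefore gives
\begin{equation}\label{green}
\|v-v_M\|_{W^{1,3/2}(M)}\leq C(M,N)
\end{equation}
for all solutions of \eqref{eq}.

\begin{lem}\label{proper}
The maps $(\theta,m):\widehat\M\to(-1,\infty)\times(0,1)$ and $(\theta,\mu):\widehat\M\to(-1,\infty)\times(0,\infty)$ are proper.
\end{lem}

\begin{proof}
Take a sequence of solutions with $\theta_n\to\theta>-1$. After passing to a subsequence, $D_n$ converges, and by \eqref{green} $v_n-(v_n)_M$ converges a.e. to a finite function. Passing to a further subsequence, we are in one of three cases.

If $(v_n)_M\to-\infty$, then $m_n\to0$, and $\mu_n\to\infty$ by \eqref{flux}.

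If $(v_n)_M$ converges and $\mu_n\to\infty$, then the a.e. limit $v$ of $v_n$ has $f(v)=0$ by \eqref{flux}. So $v=0$ a.e. and $m_n\to1$.

If $(v_n)_M$ and $\mu_n$ are bounded, then $u_n$ has bounded mean and bounded Laplacian. Also $\mu_n$ is bounded away from $0$ by \eqref{flux}. By elliptic estimates a subsequence converges smoothly. The limit has $v\leq0$, hence $v<0$ by the strong maximum principle, so it lies in $\widehat\M$.

Only the third case can occur if $m_n$ stays in a compact subset of $(0,1)$ or if $\mu_n$ is bounded.
\end{proof}

Next we describe the obstructions. Fix a point of $\widehat\M$. We call $(h_0,a,b)\in L^2(M)\times\R^2$ a \emph{multiplier} if
\begin{equation}\label{mult}
\int_Mh_0\,d\E+\mu\,(a\,dm+b\,d\log\mu)=0
\end{equation}
for all variations of $(\mu,D,u)$, with $\theta$ fixed.

\begin{lem}\label{multiplier}
Let $(h_0,a,b)$ be a multiplier and $h=h_0-\frac a2$. Then $h$ is smooth, and
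\begin{equation}\label{lin}
\Delta h+\mu f'(v)h+\mu af(v)=0,\qquad b=-\int_Mf(v)\Big(h+\frac a2\Big).
\end{equation}
Near each vortex point $p_j$ there is a smooth function $\chi$ with
\begin{equation}\label{flat}
h_{\bar z}=\bar z^{\,n_j}\chi.
\end{equation}
\end{lem}

\begin{proof}
Varying $u$ gives $\Delta h_0+\mu f'h_0+\mu aQ'=0$, so $h_0$ is smooth. Since $Q'=f-\frac12f'$, this is the first equation in \eqref{lin}. Varying $\mu$ gives the second.

Write $n=n_j$. The functions $f$ and $f'$ are smooth multiples of $s$, so $h_{z\bar z}=|z|^{2n}\eta$ near $p_j$, with $\eta$ smooth. Thus the Taylor expansion has the form
$$h_0=h_0(p_j)+2\Re\sum_{k=1}^n\gamma_kz^k+O(|z|^{n+1}),$$
and the gradient of the remainder is $O(|z|^n)$.

Now vary $D$ by taking $q_j=z^n+\epsilon cz^{n-k}$, where $c\in\mathbb C$ and $1\leq k\leq n$. The function $\xi=\partial_\epsilon\log H_D|_{\epsilon=0}$ is smooth away from $p_j$, where it satisfies $\Delta\xi=-\partial_\epsilon\omega_D$. Near $p_j$ it equals $2\Re(cz^{-k})$ plus a smooth function. By \eqref{mult} and Green's formula, with $z=re^{i\vartheta}$,
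\begin{align*}
0&=\int_M\big((\mu f'h_0+\mu aQ')\xi-h_0\,\partial_\epsilon\omega_D\big)=\lim_{r\to0}\int_{M\setminus\{|z|<r\}}(h_0\Delta\xi-\xi\Delta h_0)\\
&=\lim_{r\to0}\int_0^{2\pi}(\xi\,\partial_rh_0-h_0\,\partial_r\xi)\,r\,d\vartheta=8\pi k\Re(c\gamma_k).
\end{align*}
Hence all $\gamma_k$ vanish, and $h_{\bar z}=O(|z|^n)$.

Let $\chi_0$ be a smooth local solution of $\partial_z\chi_0=z^n\eta$. Then $h_{\bar z}-\bar z^n\chi_0$ is antiholomorphic and $O(|z|^n)$. So it is divisible by $\bar z^n$, which proves \eqref{flat}.
\end{proof}

To state the integral identity we use complex notation for tensors. A field of weight $k$ is a section of $(T^{1,0}M)^{\otimes k}$. If the metric is $e^{2\sigma}|dz|^2$, we write the field through its component $X$ in the unit frame determined by $z$, and put
$$\nabla_+X=2e^{-\sigma}(X_{\bar z}-k\sigma_{\bar z}X),\qquad\nabla_-X=2e^{-\sigma}(X_z+k\sigma_zX).$$
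These are the covariant derivatives $\nabla_1\pm i\nabla_2$, and they have weights $k\pm1$. They obey the Leibniz rule, and the formal adjoint of $\nabla_\pm$ is $-\nabla_\mp$. On functions $\nabla_+\nabla_-=\nabla_-\nabla_+=\Delta$. For $X$ of weight $1$ we have
\begin{equation}\label{comm}
\nabla_-\nabla_+X-\nabla_+\nabla_-X=2KX,
\end{equation}
and therefore, for $X$ smooth on $M$,
\begin{equation}\label{bochner}
\int_M|\nabla_-X|^2-|\nabla_+X|^2=2\int_MK|X|^2.
\end{equation}

The next lemma is proved by the argument of De Lellis-Topping \cite{DT}. It holds for any value of the area $|M|$.

\begin{lem}\label{schur}
Assume $K\geq0$. Let $P$ be a smooth real function with mean value $P_0$, and let $R$ be a smooth field of weight $2$ with $\nabla_-R+\nabla_+P=0$. Then
$$\int_MP^2-|R|^2\leq|M|P_0^2.$$
\end{lem}

\begin{proof}
Solve $\Delta\varphi=P-P_0$. Integrating by parts twice,
$$\int_M(P-P_0)^2=-\int_M\nabla_+P\,\overline{\nabla_+\varphi}=\int_M\nabla_-R\,\overline{\nabla_+\varphi}=-\int_MR\,\overline{\nabla_+\nabla_+\varphi}.$$
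By \eqref{bochner} with $X=\nabla_+\varphi$ we have $\|\nabla_+\nabla_+\varphi\|_2\leq\|P-P_0\|_2$. Hence $\|P-P_0\|_2\leq\|R\|_2$.
\end{proof}

We now come to the main estimate. In it, all derivatives, integrals and curvatures refer to the rescaled metric $\mu g$. This metric has area $\mu$, and in it the differential equations in \eqref{eq} and \eqref{lin} hold with $\mu$ replaced by $1$.

\begin{prop}\label{key}
Assume $K\geq0$. Let $(h_0,a,b)$ be a multiplier and $h=h_0-\frac a2$. Away from the vortex points define
$$Y=\frac{\nabla_+h}{f(v)},\qquad\psi=h+Y\nabla_-v.$$
Then
\begin{equation}\label{div}
\nabla_-Y=-a-\ell\psi,\qquad\int_M\alpha\psi=\mu(am-b),
\end{equation}
and
\begin{equation}\label{ineq}
\I:=\int_M\alpha\beta|\psi|^2+F(1-F)\big(|\nabla_+Y|^2+2K|Y|^2\big)\leq\mu\,(b-am)\big(b+a(1-m)\big).
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1:} Pointwise identities.

From $\nabla_-(fY)=\Delta h=-f'h-af$ we get $f\nabla_-Y=-f'\psi-af$. This is the first formula in \eqref{div}. Put
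$$P=fh+aF,\qquad R=\nabla_+v\,\nabla_+h,\qquad W=FY.$$
These three fields are smooth on all of $M$. For $R$ this follows from \eqref{flat}, because the singular part of $v_{\bar z}$ is $n_j/\bar z$. For $W$ it holds because $F/f$ is a smooth function of $s$. Away from the vortex points, and hence everywhere,
\begin{equation}\label{stress}
\nabla_-R=\Delta v\,\nabla_+h+\nabla_+v\,\Delta h=-f\nabla_+h-(f'h+af)\nabla_+v=-\nabla_+P.
\end{equation}
This is the linearized conservation law of the stress-energy tensor. By \eqref{lin}, the mean value of $P$ is
$$P_0=am-b.$$

Define the smooth fields $U=\nabla_+W-R$ and $V=\nabla_-W+P$. Since $fY\nabla_+v=R$ and $Y\nabla_-v=\psi-h$, we find
\begin{align}
U&=F\nabla_+Y,\label{U}\\
V&=f(\psi-h)-F(a+\ell\psi)+fh+aF=\alpha\psi,\label{V}\\
V-\nabla_-Y&=a+(\alpha+\ell)\psi=a+\beta\psi.\label{VY}
\end{align}
As $\int_MV=\int_MP=\mu P_0$, the second formula in \eqref{div} follows.

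\medskip
\textbf{Step 2:} Two integrations by parts.

Expand $|V|^2-|U|^2$. The cross terms integrate to zero, because by \eqref{stress}
$$\int_MP\,\overline{\nabla_-W}+R\,\overline{\nabla_+W}=-\int_M(\nabla_+P+\nabla_-R)\overline W=0.$$
Using \eqref{bochner} for $W$, we obtain
\begin{equation}\label{first}
\int_M|V|^2-|U|^2=\int_MP^2-|R|^2+2KF^2|Y|^2.
\end{equation}

Next, \eqref{comm} and \eqref{stress} give $\nabla_-U-\nabla_+V=2KFY$. We multiply this by $\overline Y$ and integrate outside discs of radius $r$ around the vortex points.

Near a vortex point of multiplicity $n$, \eqref{flat} shows that $Y$ is $z^{-n}$ times a smooth function. Thus $Y$ and $\nabla_+Y$ are $O(|z|^{-n})$, while $\nabla_-Y$ and $\psi$ are $O(|z|^{-n-1})$. By \eqref{U}, \eqref{V} and Lemma \ref{concave},
$$U=O(|z|^n),\qquad V=O(|z|^{3n-1}).$$
So all the integrands are bounded and the boundary terms are $O(r)$. Letting $r\to0$ gives
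\begin{equation}\label{second}
\int_MU\,\overline{\nabla_+Y}-V\,\overline{\nabla_-Y}=-2\int_MKF|Y|^2.
\end{equation}

\medskip
\textbf{Step 3:} Conclusion.

Adding \eqref{first} and \eqref{second}, we get
$$\int_MV\,\overline{(V-\nabla_-Y)}+U\,\overline{(\nabla_+Y-U)}+2KF(1-F)|Y|^2=\int_MP^2-|R|^2.$$
By \eqref{U}--\eqref{VY}, this is the identity
$$\I+a\mu P_0=\int_MP^2-|R|^2.$$
Lemma \ref{schur} now gives $\I\leq\mu P_0(P_0-a)$, which is \eqref{ineq}.
\end{proof}

The remaining lemmas are stated in the original metric $g$ and need no assumption on $K$. The first one treats large $\theta$, where $f$ is almost constant on a long interval.

\begin{lem}\label{large}
For all sufficiently large $\theta$ and every $D$, there is at most one solution $(\mu,v)$ of \eqref{eq} with $m=\frac12$. At such a solution the system
\begin{equation}\label{ker}
-\Delta w=\mu f'(v)w+\nu f(v),\qquad\int_MQ'(v)w=0
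\end{equation}
has only the solution $(\nu,w)=(0,0)$.
\end{lem}

\begin{proof}
Let $L=\log\theta\to\infty$. All estimates below are uniform in the solution and in $D$. Direct integration gives
$$Lf=(1+o(1))\frac{\theta s}{1+\theta s}(1-s),\qquad F=\frac{\log(1+\theta s)+O(1)}{L+O(1)}.$$
Thus $f$, $|f'|$ and $Q'$ are at most $C/L$ on $(-\infty,0]$. On the interval $J=[-\frac34L,-\frac14L]$ we have $Lf\to1$ and $Lf'\to0$ uniformly. Also $Q(-tL)\to1-t$ for each $t\in(0,1)$.

For a solution with $m=\frac12$, \eqref{green} gives $|Q(v_M)-\frac12|\leq C/L$. So $v_M/L\to-\frac12$. Using \eqref{green} again, the set $\{v\notin J\}$ has area at most $C/L$. Consequently $L\int_Mf(v)\to1$, and $\mu/L\to4\pi N$ by \eqref{flux}.

Let $(\mu_1,v_1)$ and $(\mu_2,v_2)$ be two such solutions with the same $D$. Then $w=v_1-v_2$ is smooth, and with $\nu=\mu_1-\mu_2$,
$$-\Delta w=c(x)w+\nu f(v_2),\qquad c=\mu_1\int_0^1f'(v_2+tw)\,dt.$$
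The function $c$ is bounded, and it is $o(1)$ where both $v_1$ and $v_2$ lie in $J$. Hence $\|c\|_2=o(1)$.

Integrating the equation gives $|\nu|/L\leq o(1)\|w\|_\infty$. Therefore
$$\operatorname{osc}w\leq C\|\Delta w\|_2\leq o(1)\|w\|_\infty.$$
Since $Q$ is strictly increasing and $\int_MQ(v_1)=\int_MQ(v_2)$, the function $w$ has a zero. So $\|w\|_\infty\leq\operatorname{osc}w$, and we conclude that $w=0$ and $\nu=0$.

The same argument applies to \eqref{ker}, with $c=\mu f'(v)$. There $w$ has a zero because $Q'>0$.
\end{proof}

The last two lemmas concern $\theta=0$ and large $\mu$. They give a version of the alternative in \cite{CK,LanLi} which is uniform in $D$.

\begin{lem}\label{dich}
Every point of $\M$ satisfies $\min\{m,1-m\}\leq C/\mu$, where $C=C(M,N)$.
\end{lem}

\begin{proof}
Let $\varphi$ be $0$ where $s\leq\frac14$, be $1$ where $s\geq\frac34$, and be affine in $v$ on $\Omega=\{\frac14<s<\frac34\}$. By \eqref{flux}, $|\Omega|\leq C/\mu$. Testing \eqref{eq} with $\varphi$ gives $\int_M|\nabla\varphi|^2\leq C$. The Sobolev inequality then yields
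$$\int_M\Big(\varphi-\int_M\varphi\Big)^2\leq C\Big(\int_\Omega|\nabla\varphi|\Big)^2\leq\frac C\mu.$$
Hence one of the sets $\{s>\frac14\}$ and $\{s<\frac34\}$ has area at most $C/\mu$. Since $\int_Ms(1-s)=2\pi N/\mu$, we get $\int_Ms\leq C/\mu$ in the first case and $\int_M(1-s)\leq C/\mu$ in the second.
\end{proof}

\begin{lem}\label{limit}
Take a sequence in $\M$ with $\mu_n\to\infty$, and points $x_n\in M$. Use dilated conformal coordinates centered at $x_n$ in which $\mu_ng$ converges to the Euclidean metric. Along a subsequence, $s_n$ converges locally uniformly on $\R^2$ to a function $s_\infty$, and one of the following holds:
\begin{itemize}
\item[(1)] $s_\infty\equiv0$;
\item[(2)] $s_\infty\equiv1$;
\item[(3)] $s_\infty=e^v$, where $v<0$ solves $-\Delta v=f(v)-4\pi\delta_{D_\infty}$ on $\R^2$ for a finite, possibly empty, divisor $D_\infty$. In this case $\int_{\R^2}f(v)\leq4\pi N$ and $s_n\to s_\infty$ in $C^\infty_{loc}$.
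\end{itemize}
\end{lem}

\begin{proof}
We may assume that each vortex point either converges or tends to infinity. Let $q_n$ be the monic polynomial whose zeros are the convergent ones, and let $D_\infty$ be their limit.

On each fixed disc, $w_n=v_n-\log|q_n|^2$ has bounded Laplacian for large $n$. Since $v_n<0$, it is bounded above on every circle which avoids $D_\infty$, and hence on compact sets. By the Harnack inequality and elliptic estimates, a subsequence of $w_n$ either tends to $-\infty$ locally uniformly or converges in $C^\infty_{loc}$.

The first case gives (1). In the second case the limit $v$ is nonpositive. The strong maximum principle gives (2) or (3), and the integral bound follows from \eqref{flux}.
\end{proof}

\section{Proof of theorems}\label{proofs}

We first prove Theorems \ref{family} and \ref{ends}, and then deduce the results stated in the introduction.

\begin{proof}[\textbf{Proof of Theorem \ref{family}}]
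\textbf{Step 1:} There is no obstruction.

For fixed $\theta$, the map $(d\E,dm)$ is Fredholm of index $2N$. If it is not onto, there is a multiplier $(h_0,a,0)$ with $(h_0,a)\neq0$. Proposition \ref{key} gives
$$0\leq\I\leq-\mu a^2m(1-m).$$
So $a=0$ and $\I=0$. By Lemma \ref{concave}, $\psi=0$ and $\nabla_+Y=0$. By \eqref{div}, also $\nabla_-Y=0$.

Thus $Y$ is parallel on the complement of the vortex points, which is connected, and $|Y|$ is constant. Now $\psi=0$ gives $|h|=|Y||\nabla v|$. Since $h$ is bounded and $|\nabla v|\to\infty$ at a vortex point, we get $Y=0$. Hence $h_0=h=0$, a contradiction.

By the implicit function theorem, $\widehat\M$ is a manifold and $(\theta,m)$ is a submersion with fibres of dimension $2N$. It is proper by Lemma \ref{proper}.

\medskip
\textbf{Step 2:} Every fibre is nonempty.

The image of a proper submersion is open and closed, so it suffices to find one solution. We use the monotone iteration of Caffarelli-Yang \cite{CY}, with $\theta=0$ and any $D$.

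Take a smooth $\eta\geq0$, supported away from the vortex points, with $\int_M\eta=4\pi N$. Let $v_0<0$ solve $-\Delta v_0=\eta-4\pi\delta_D$. For large $\mu$ we have $\eta\leq\mu f(v_0)$. Choose $\Lambda>\mu\sup_{v\leq0}|f'|$ and define
$$(\Lambda-\Delta)v_{k+1}=\Lambda v_k+\mu f(v_k)-4\pi\delta_D.$$
The maximum principle gives $v_0\leq v_k\leq v_{k+1}<0$, and the limit solves \eqref{eq}.

\medskip
\textbf{Step 3:} The fibre over $(\theta,\frac12)$ for large $\theta$.

On this fibre, the kernel of $d\pi$ is the solution space of \eqref{ker}. By Lemma \ref{large}, $\pi$ is injective and has injective differential. The fibre is a nonempty closed manifold of the same dimension as the connected manifold $\Sy$. So $\pi$ is a diffeomorphism.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{ends}}]
By Lemma \ref{dich}, $m\neq\frac12$ for large $\mu$. Suppose the second assertion fails along a sequence with $\mu\to\infty$. We omit the index of the sequence. Since $d\E$ is onto, the vanishing of $a\,dm+b\,d\log\mu$ on $\ker d\E$ yields a multiplier $(h_0,a,b)$. We work in the metric $\mu g$, and by Lemma \ref{dich} there are two cases.

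\medskip
\textbf{Case 1:} $\int_Ms=\mu m\leq C$ and $a\leq0\leq b$.

We have $\max s\leq1-c$ for some $c>0$. Otherwise, Lemma \ref{limit} at maximum points of $s$ would give the limit $s_\infty\equiv1$ along a subsequence, contradicting $\int_Ms\leq C$. By \eqref{explicit},
$$\int_M\frac\alpha\beta=\int_M\frac{s^2}{(1-s)^2}\leq C.$$

The number $P_0=am-b$ is negative and $aP_0\geq0$. So \eqref{ineq} gives $\I\leq\mu P_0(P_0-a)\leq\mu P_0^2$. By \eqref{div} and the Cauchy-Schwarz inequality,
$$\mu^2P_0^2=\Big|\int_M\alpha\psi\Big|^2\leq\I\int_M\frac\alpha\beta\leq C\mu P_0^2.$$
This is impossible for large $\mu$.

\medskip
\textbf{Case 2:} $\int_M(1-s)=\mu(1-m)\leq C$ and $a,b\geq0$.

Since $\I\geq0$ and $b+a(1-m)>0$, \eqref{ineq} gives $b\geq am$. Thus $b>0$ and $a\leq2b$. By \eqref{lin} and \eqref{flux},
$$b\leq-\frac1\mu\int_Mfh\leq\frac{4\pi N}\mu\|h\|_\infty.$$
In particular $h\not\equiv0$, and we normalize the multiplier so that $\|h\|_\infty=1$. Then $a,b=O(1/\mu)$, and \eqref{ineq} gives
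\begin{equation}\label{small}
\I=O(1/\mu).
\end{equation}

Let $x$ be a point with $|h(x)|=1$. There $h\Delta h\leq0$, so $f'\geq-af$ by \eqref{lin}. For large $\mu$ we have $a\leq1$, and \eqref{explicit} gives $s(x)\leq\frac23$.

Apply Lemma \ref{limit} at these points. Alternative (1) contradicts $\int_M(1-s)\leq C$, and (2) contradicts $s(x)\leq\frac23$. So (3) holds, with a limit $v$ on $\R^2$. By \eqref{lin} and elliptic estimates, a subsequence of the functions $h$ converges in $C^\infty_{loc}$ to a real function, again called $h$, with $|h|\leq1$ and $|h(0)|=1$.

On compact subsets of $\R^2\setminus D_\infty$, the weights $\alpha\beta$ and $F(1-F)$ are bounded below. By \eqref{small} and \eqref{div}, the limit satisfies $\psi=0$ and $\nabla_\pm Y=0$ on $\R^2\setminus D_\infty$. Hence $Y=Y_1+iY_2$ is constant and
$$h=-(Y_1+iY_2)(\partial_1v-i\partial_2v).$$
We have $Y\neq0$ because $h\not\equiv0$. Since $h$ is bounded, $D_\infty$ is empty. Since $h$ is real, $Y_2\partial_1v-Y_1\partial_2v=0$.

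Thus $v$ is constant along a family of parallel lines. As $f(v)>0$, this contradicts $\int_{\R^2}f(v)\leq4\pi N$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
By Theorem \ref{family}, $\M$ is a manifold of dimension $2N+1$ and $m:\M\to(0,1)$ is a proper submersion.

The compact group $\Gamma$ acts on $\widehat\M$, preserves $\theta$, $\mu$ and $m$, and commutes with $\pi$. This action is smooth. Indeed, by elliptic regularity $u(x)$ is jointly smooth on $\widehat\M\times M$, and $(H_D\circ\gamma^{-1})/H_{\gamma D}$ extends to a smooth positive function of $(\gamma,D,x)$. So we may average vector fields over $\Gamma$.

\medskip
\textbf{Step 1:} The level $m=\frac12$.

Choose a $\Gamma$-invariant vector field on $\widehat\M$ along which $d\theta=1$ and $dm=0$. By properness, its flow identifies the fibres over $(\theta,\frac12)$ for all $\theta>-1$. Start with the inverse of $\pi$ on a fibre with large $\theta$, and flow back to $\theta=0$. This gives an equivariant diffeomorphism
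$$\Phi_{1/2}:\Sy\to\M\cap\{m=\tfrac12\}.$$
The flow also gives an equivariant homotopy from the identity to $\pi\circ\Phi_{1/2}$.

\medskip
\textbf{Step 2:} Construction of $\Phi$.

Put $\lambda_0=2\mu_0$. By Theorem \ref{ends}, the sets
$$E_-=\{\lambda\geq\lambda_0,\ m<\tfrac12\},\qquad E_+=\{\lambda\geq\lambda_0,\ m>\tfrac12\}$$
are closed and disjoint in $\M$. On $E_\pm$ no convex combination of $dm$ and $\pm d\log\lambda$ vanishes. So at each point of $E_\pm$ there is a tangent vector on which both of these covectors are positive.

Using a partition of unity and averaging over $\Gamma$, we obtain an invariant vector field $X$ on $\M$ with
$$dm(X)=1\ \text{ on }\M,\qquad\pm d\lambda(X)>0\ \text{ on }E_\pm.$$
Let $\Phi(D,t)$ be the image of $\Phi_{1/2}(D)$ under the flow of $X$ for time $t-\frac12$. Since $m$ is proper, $\Phi$ is defined for all $t\in(0,1)$ and is a diffeomorphism onto $\M$. It satisfies (1) and (2).

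\medskip
\textbf{Step 3:} Large coupling.

Consider $\lambda$ along a curve $t\mapsto\Phi(D,t)$. It is less than $\lambda_0$ at $t=\frac12$. It tends to infinity as $t\to0$ and as $t\to1$, by Lemma \ref{proper} and \eqref{flux}. Wherever it is at least $\lambda_0$, its derivative has the sign of $t-\frac12$.

Hence each value $\lambda\geq\lambda_0$ is taken exactly once in $(0,\frac12)$ and exactly once in $(\frac12,1)$, with nonzero derivative. So $\Phi^{-1}(\M_\lambda)$ is the disjoint union of the graphs of two smooth functions on $\Sy$. We call the image of the upper graph $\M_\lambda^{top}$ and that of the lower graph $\M_\lambda^{nt}$. The bounds on $m$ follow from Lemma \ref{dich}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{fixed}}]
(1) Identify either component of $\M_\lambda$ with $\Sy$ as above. Then $\pi$ is homotopic to the identity, so it has degree one modulo two. By Sard's theorem and compactness, the regular values of $\pi|_{\M_\lambda}$ form an open set of full measure. Each of them has a finite odd number of preimages in each component. The kernel of $d\pi$ on the tangent space of $\M_\lambda$ is the kernel of $\Delta+\lambda e^v(1-2e^v)$. So all solutions over a regular value are nondegenerate.

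(2) Let $\Sy^G$ be the set of fixed points of $G$. By equivariance, $\Phi(D',t)$ is $G$-invariant if and only if $D'\in\Sy^G$. In that case the equivariant homotopy joins $D'$ to $\pi(\Phi(D',t))$ inside $\Sy^G$. Since $D$ is isolated in $\Sy^G$, we have $\pi(\Phi(D',t))=D$ if and only if $D'=D$. Thus the $G$-invariant solutions with divisor $D$ are exactly the points $\Phi(D,t)$, and Theorem \ref{main} gives the result.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{example}}]
Scaling the metric only rescales $\lambda$, so we may ignore the normalization of the volume. Let $\rho_\epsilon\geq0$ be a standard compactly supported mollifier on $\R$. On $\R\times(\R/2\pi\mathbb Z)$ consider the metric $w(t)(dt^2+d\vartheta^2)$, where
$$w(t)=\rho_\epsilon(t)+e^{-4}\rho_\epsilon(t-4)+\epsilon\cosh^{-2}t.$$
It extends to a smooth metric on $S^2$. We put the vortex at the pole $t=-\infty$.

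For $e^c<\lambda\leq\infty$, the Volterra equation
$$y(t)=c-\int_t^\infty(\tau-t)\,w(\tau)\,e^{y(\tau)}\big(1-\lambda^{-1}e^{y(\tau)}\big)\,d\tau$$
has a unique solution on $\R$, and $y\leq c$. The number
$$\Psi(c)=y'(-\infty)=\int_\R we^y(1-\lambda^{-1}e^y)\,dt$$
is continuous in $(c,\lambda^{-1})$. If $\Psi(c)=2$ and $\lambda<\infty$, then $y-2t$ is bounded as $t\to-\infty$. In that case $v=y-\log\lambda$ is a rotationally symmetric solution of \eqref{csh}. Every rotationally symmetric solution with this vortex point arises in this way.

Take $\lambda=\infty$ and let $\epsilon\to0$. The functions $y$ are uniformly Lipschitz. They converge locally uniformly to the solution with $w$ replaced by $\delta_0+e^{-4}\delta_4$. With $x=e^{c-4}$, that solution has $y(4)=c$ and $y(0)=c-4x$. Therefore
$$\Psi(c)\to x\big(1+e^{4(1-x)}\big).$$
This limit is less than $2$ at $x=\frac1{100}$ and $x=\frac32$, and greater than $2$ at $x=\frac12$ and $x=2$.

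Fix $\epsilon$ so small that these four inequalities hold for $\Psi$. They persist for all large $\lambda$. By the intermediate value theorem we obtain three solutions, and they satisfy $e^v\leq2e^4/\lambda$.

Finally, suppose that $\M_\lambda\cap\{m<\frac12\}$ is homeomorphic to $S^2$. The rotations act on it with at least three fixed points. A nontrivial continuous circle action on $S^2$ has exactly two fixed points, so the action is trivial. Then every solution in this set is rotationally symmetric. Each is determined by the pole carrying its vortex and by its value at the other pole. This gives a continuous injection of $S^2$ into two copies of $\R$, which is impossible.
\end{proof}

\end{document}
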